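\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tc}{\tilde\chi}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfy}{\mathsf{y}}

\title{A Direct Proof of the Character Formula for $\GL_n(\Fq)\rtimes\langle\sigma\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

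\begin{document}
\begin{abstract}
Shu expressed the extension of any $\sigma$-stable irreducible character of $\GL_n(q)$ to $\GL_n(q)\sigma$ in terms of induced cuspidal functions. That proof rests on Waldspurger's theorem for quadratic-unipotent characters and on Shintani descent. We prove the whole formula, Waldspurger's case included, for every odd $q$, without character sheaves or Shintani descent. A congruence modulo $2$ and the Mackey formula show that Deligne-Lusztig induction on $\GL_n(q)\sigma$ adds hooks. A trace on a Whittaker space then gives both the remaining signs and the cuspidal functions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{General Notations}
Let $q$ be a power of an odd prime $p$. Let $\psi$ be a nontrivial additive character of $\Fq$, and $\eta$ the quadratic character, with $\eta(0)=0$. Put $V=\Fq^n$ and $G=G_n=\GL_n(\bar{\mathbb F}_q)$, with Frobenius $F$. We work in $\bar G=G\rtimes\langle\tau\rangle$, where $\tau(g)=g^{-t}$, and we write $\tilde G=\tilde G_n=G\tau$. For even $n$ there is a second semi-direct product by an exterior involution $\sigma$. It is dealt with in \S\ref{compare}.

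An element $x=b\tau$ is identified with the bilinear form $x(v,w)=v^tb^{-1}w$. Conjugation by $G$ is then change of variables, $x(w,v)=x(v,x^2w)$, and $x$ acts on $\g=\operatorname{End}V$ as minus the adjoint. The rule $\eta(b)=\eta(b\tau)=\eta(\det b)$ defines a linear character of $\bar G^F$.

An irreducible character $\chi$ of $G^F$ is $\tau$-stable exactly when it is self-dual. It then has two extensions to $\bar G^F$, which are opposite on $\tilde G^F$. We write $\tc$ for one of them, and also for its restriction to $\tilde G^F$. The $\tc$ form an orthonormal basis of the invariant functions on $\tilde G^F$.

Schur functions, power sums and complete symmetric functions are written $\sfs_\lambda$, $\sfp_d$ and $\sfh_d$. The transpose of $\lambda$ is $\lambda'$. A \emph{hook} always means a rim hook.

\subsection*{Levi Cosets}
Take a decomposition $V\otimes\bar{\mathbb F}_q=\bigoplus_{i=-r}^rV^i$ whose summands are permuted by $F$ compatibly with $i\mapsto-i$. The forms $x\in\tilde G$ with $x(V^i,V^j)=0$ for $i+j\neq0$ make up a coset $\tilde L$ of $L=\prod\GL(V^i)$, which we call a \emph{Levi coset}. Digne and Michel \cite{DM94} attach to it an induction map $R_{\tilde L}^{\tilde G}$, with adjoint ${}^*R_{\tilde L}^{\tilde G}$.

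Suppose that $V^0=0$, that the other summands are lines, and that $F$ permutes them by an element $w$ of the group $\W_r$ of signed permutations. We then write $\tilde L=\tilde T_w$. If $w$ is a single $d$-cycle of sign $\epsilon$, we write $\tilde T_d^\epsilon$ and call this coset \emph{elementary}. Each $\tilde T_w$ is a product of elementary cosets.

\subsection*{Quadratic-Unipotent Characters}
For a pair of partitions $\mu=(\mu_+,\mu_-)$, let $\chi_\mu$ be parabolically induced from $\chi_{\mu_+}\boxtimes\eta\chi_{\mu_-}$. Here $\chi_{\mu_\pm}$ are unipotent characters, and a single row labels the trivial character. Let $\kappa=(\kappa_+,\kappa_-)$ be the pair of $2$-cores, so $\kappa_\pm=(m_\pm,m_\pm-1,\dots,1)$. Put $m=|\kappa_+|+|\kappa_-|$.

For $c\in\{+,-\}$, choose a large integer $r\equiv m+1\pmod 2$ and consider the numbers $(\mu_c)_i+r-i$ for $1\le i\le r$. The even ones and the odd ones define the two components $\alpha_c$ and $\beta_c$ of the $2$-quotient, in this order. Let $\varphi_c$ be the irreducible character of $\W_c=\W_{|\alpha_c|+|\beta_c|}$ with label $(\alpha_c,\beta_c)$. This means that
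\begin{equation}\label{frob}
\sfs_{\alpha_c}(\sfx)\,\sfs_{\beta_c}(\sfy)=|\W_c|^{-1}\sum_{w\in\W_c}\varphi_c(w)\prod_{(d,\epsilon)}\big(\sfp_d(\sfx)+\epsilon\,\sfp_d(\sfy)\big),
\end{equation}
where $(d,\epsilon)$ runs over the lengths and signs of the cycles of $w$.

Define $(h_1,h_2)\in\mathbb N\times\mathbb Z$ by $m_\pm=\max(h_1\pm h_2,\,-h_1\mp h_2-1)$. Put $\varsigma=1$ if $h_2<0$ and $\varsigma=0$ otherwise. Adding the two cores row by row gives
\begin{equation}\label{lambda}
\kappa_++\kappa_-=(2h_1,\dots,4,2)\cup(2|h_2|-1,\dots,3,1).
\end{equation}
Let $C\subset\tilde G_m$ be the class of the elements with Jordan decomposition $su$ such that $s^4=1$, and such that the Jordan blocks of $u$ on $\ker(s^2+1)$ and on $\ker(s^2-1)$ are respectively the even and the odd parts of \eqref{lambda}. The form $s$ is symplectic on the first space and symmetric on the second.

By \cite[IV.2]{SS}, the $G_m^F$-classes in $C^F$ are labelled by signs $e_k$, one for each part $k$. The sign $e_k$ is the discriminant of the form on the multiplicity space of the block $k$. Each centraliser has order $2^{h_1+|h_2|}q^\delta$, where
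\[
\delta=\tfrac16h_1(h_1+1)(2h_1+1)+\tfrac13(|h_2|^3-|h_2|).
\]
The \emph{cuspidal function} $\phi_\kappa$ is zero outside $C^F$, and on $C^F$ it is
\[
\phi_\kappa=q^{\delta/2}\prod_{i=1}^{h_1}e_{2i}^{\,i}\prod_{j=1}^{|h_2|}e_{2j-1}^{\,j+h_1+h_2+\varsigma}.
\]
It has norm $1$. Changing the sign convention for some $e_k$ changes it at most by a global sign.

\subsection*{Extensions of $\sigma$-Stable Characters}
Duality inverts the semi-simple label in Green's parametrisation (\cite{LS}, \cite[Ch.~IV]{Ma}). Separating the eigenvalues $\pm1$ from the others, we may therefore write any self-dual irreducible character as
\[
\chi=\pm R^G_{L_1\times G_{n_0}}(\chi_1\boxtimes\chi_\mu),\qquad
L_1^F=\prod_{i\in\Lambda_1}\GL_{n_i}(q^{d_i})^2\times\prod_{i\in\Lambda_2}\GL_{n_i}(q^{2d_i}).
\]
Pairing inverse eigenvalues defines a Levi coset $\tilde L_1$ with $V^0=0$. The character $\chi_1$ is the product of two $\tilde L_1^F$-stable characters. One is a regular linear character $\theta_1$, no component of which has square $1$. The other is unipotent, and is given by a partition of each $n_i$.

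These partitions define an $F$-stable irreducible character $\varphi$ of $W_1\cong\prod_i\Sym_{n_i}^{d_i}$, the Weyl group of $\tilde L_1$. This group is written $W_{L_1}^\sigma$ in \cite{Sh}. For $w\in W_1$, let $\tilde T_w\subset\tilde L_1$ be the torus coset of type $w$. Fix an extension $\tilde\theta_1$ of $\theta_1$ to $(L_1\sqcup\tilde L_1)^F$.

\begin{Main}[Shu \cite{Sh}; Waldspurger \cite{Wa} for $\chi=\chi_\mu$]
There is an extension $\tilde\varphi$ of $\varphi$ to $W_1\rtimes\langle F\rangle$ such that, on $\tilde G^F$,
\[
\tc=\frac{\pm1}{|W_1\times\W_+\times\W_-|}\sum_{w,w_+,w_-}\tilde\varphi(wF)\varphi_+(w_+)\varphi_-(w_-)\,
R^{\tilde G}_{\tilde T_w\times\tilde T_{w_+}\times\tilde T_{w_-}\times\tilde G_m}\big(\tilde\theta_1\boxtimes1\boxtimes\eta\boxtimes\phi_\kappa\big).
\]
\end{Main}

We check in \S\ref{compare} that this is the formula of \cite[\S11]{Sh}, sign conventions included. The hypothesis $q>n$ made there is not needed.

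\subsection*{Earlier Work}
Digne and Michel \cite{DM94} obtained the uniform unipotent extensions. Waldspurger \cite{Wa}, in an article of 67 pages, identified all quadratic-unipotent extensions with characteristic functions of character sheaves. Shu \cite{Sh} takes that theorem as given, and treats $L_1$ by means of Green functions, Shintani descent and eigenvalues of Frobenius. Bonnaf\'e \cite{Bo99} had obtained formulas of the latter kind for wreath products of linear groups.

None of these results is used here. Besides the classical character theory of $\GL_n(q)$ and the description of $C^F$ above, we need three things: the formal properties of induction listed in \S\ref{formal}, Kawanaka's multiplicity one theorem for the connected group $\GL_n(q)$, and the character of the Weil representation.

Several ideas are borrowed. Proving integrality through Young subgroups and then computing a norm is the method of Frobenius and of Lusztig and Srinivasan \cite{LS}. Section~\ref{hooks} is in the spirit of Zelevinsky \cite{Ze} and of Asai's hook formulas for classical groups \cite{As}. Letting a centraliser act on a Whittaker space through the Weil representation is an idea of Kawanaka, developed in \cite{BDT}. Lemma~\ref{fourier} is an explicit functional equation of the type studied by Denef and Gyoja \cite{DG}. We rely on \cite{Sh} for the account of \cite{Wa}, and do not claim that every device below is absent from Waldspurger's proof.

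\subsection*{Organisation of the Article}
Section 1 turns induction into a family of operators with Heisenberg commutation relations. Section 2 computes these operators up to some signs, and Section 3 finds the signs. Section 4 proves that $\tc_\kappa=\pm\phi_\kappa$. The theorem is assembled in Section 5 and illustrated in Section 6.

\section{Generalised Deligne-Lusztig Induction}

\subsection{Formal Properties}\label{formal}
The following facts hold for general non-connected reductive groups. We state them in our setting.

\begin{itemize}
\item[(R1)] Induction is transitive, is compatible with direct products, and commutes with multiplication by linear characters of the ambient group. If $\Theta$ is a virtual character of $(L\sqcup\tilde L)^F$, then $R_L^G\Theta$ and $R_{\tilde L}^{\tilde G}\Theta$ are the restrictions to $G^F$ and $\tilde G^F$ of one virtual character of $\bar G^F$ \cite[\S2]{DM94}.
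\item[(R2)] For irreducible characters $\rho$ of $L^F$ and $\chi$ of $G^F$ with extensions $\tilde\rho$ and $\tc$, we have $\langle R_{\tilde L}^{\tilde G}\tilde\rho,\tc\rangle=0$ unless $\rho$ and $\chi$ lie in corresponding Lusztig series. Indeed, each cohomology group of the usual Deligne-Lusztig variety respects these series \cite[\S11]{Bo06}.
\item[(R3)] The constant function $1$ on $\tilde L^F$ is the mean of the functions $R_{\tilde T_w}^{\tilde L}1$ over the Weyl group of $\tilde L$ \cite[\S4]{DM94}.
\item[(R4)] If $su\in\tilde L^F$ is a Jordan decomposition and $C_G(s)\subset L$, then ${}^*R_{\tilde L}^{\tilde G}f(su)=f(su)$. This is a case of the character formula \cite[\S2]{DM15}.
\item[(R5)] The Mackey formula holds:
\[
{}^*R_{\tilde L}^{\tilde G}R_{\tilde M}^{\tilde G}=\sum_gR^{\tilde L}_{\tilde L\cap{}^g\tilde M}\ {}^*R^{{}^g\tilde M}_{\tilde L\cap{}^g\tilde M}\ \ad g .
\]
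The sum is over those $g\in L^F\backslash G^F/M^F$ for which $L\cap{}^gM$ contains a maximal torus and $\tilde L\cap{}^g\tilde M\ne\varnothing$. C\'ia \cite[\S4]{Ci} deduces this from the connected case \cite{BM} by the character formula.
\end{itemize}

\subsection{Induction Operators}
Let $\tilde M\subset\tilde G_{2k}$ be a Levi coset with $V^0=0$. Let $\tilde\theta$ be a linear character of $(M\sqcup\tilde M)^F$, with restriction $\theta$ to $M^F$. For every $n$ and every invariant function $f$ on $\tilde G_n^F$, put
\[
a(\tilde M,\tilde\theta)f=R_{\tilde M\times\tilde G_n}^{\tilde G_{2k+n}}(\tilde\theta\boxtimes f).
\]
We regard this as an operator on the orthogonal sum, over all $n$, of the spaces of invariant functions. By (R1), these operators commute, and their composition corresponds to the product of cosets.

\begin{Lem}\label{parity}
For self-dual irreducible $\chi$ and $\rho$, the number $\langle a(\tilde M,\tilde\theta)\tilde\rho,\tc\rangle$ is an integer. It is congruent modulo $2$ to the multiplicity of $\chi$ in $R_{M\times G_n}^{G_{2k+n}}(\theta\boxtimes\rho)$.
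\end{Lem}
\begin{proof}
Let $i$ and $j$ be the multiplicities of the two extensions of $\chi$ in the virtual character given by (R1). The two numbers are $i-j$ and $i+j$.
\end{proof}

\begin{Lem}\label{heis}
Let $a=a(\tilde T,\tilde\theta)$ and $a'=a(\tilde T',\tilde\theta')$, where $\tilde T\subset\tilde G_{2d}$ and $\tilde T'$ are elementary. Then $[a^*,a']$ is the scalar $\sum_g\langle{}^g\tilde\theta',\tilde\theta\rangle$. The sum is over the $g\in G_{2d}^F/T'^F$ with ${}^g\tilde T'=\tilde T$. It has $2d$ terms if the two cosets have the same length and sign, and is empty otherwise.
\end{Lem}
\begin{proof}
Apply (R5) to $a^*a'$. In each term, the lines of $\tilde T$ and those of ${}^g\tilde T'$ belong to one basis. Since the two Levi cosets meet, a line common to both families has the same partner in both. Each family is a single orbit under $F$ and the pairing, so the families are disjoint or equal.

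The disjoint case is one double coset and contributes $a'a^*$. (If there is no room for it, then $a'a^*=0$.) The equal case contributes the stated scalar. Finally, the centraliser of a signed $d$-cycle in $\W_d$ has order $2d$.
\end{proof}

\section{Adding Hooks}\label{hooks}

\subsection{The Hook Rule up to Signs}
Put
\[
A_d^+=a(\tilde T_d^+,1),\quad B_d^+=a(\tilde T_d^-,1),\quad A_d^-=a(\tilde T_d^+,\eta),\quad B_d^-=a(\tilde T_d^-,\eta).
\]
For $a\neq a'$ among these operators, Lemma~\ref{heis} gives $[a^*,a']=0$, and $[a^*,a]=2d$ if $a$ has index $d$. By (R2), the operators and their adjoints preserve the span of the $\tc_\mu$. Multiplication by $\eta$ exchanges the superscripts $+$ and $-$ of $A_d$ and $B_d$, and it exchanges $\mu_+$ and $\mu_-$.

\begin{Prop}\label{hookrule}
If $a$ is $A_d^c$ or $B_d^c$, then $a\tc_\mu=\sum_\nu\pm\tc_\nu$, where $\nu$ runs over the pairs obtained by adding a $2d$-hook to $\mu_c$.
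\end{Prop}
\begin{proof}
On the identity component, the corresponding induction multiplies $\sfs_{\mu_c}$ by $\pm\sfp_d^2$ or by $\pm\sfp_{2d}$. Now $\sfp_d^2\equiv\sfp_{2d}\pmod2$. By Lemma~\ref{parity} and the Murnaghan-Nakayama rule, $\langle a\tc_\mu,\tc_\nu\rangle$ is an odd integer for each $\nu$ in the statement.

By induction on $|\mu|$, the number $\|a^*\tc_\mu\|^2$ counts the $2d$-hooks removable from $\mu_c$. Each runner of the $2d$-abacus has one more addable hook than removable hooks. Hence $\|a\tc_\mu\|^2=\|a^*\tc_\mu\|^2+2d$ counts the addable hooks. So the odd coefficients are $\pm1$, and all other coefficients vanish.
\end{proof}

\subsection{Rigidity}
Fix $\kappa$. Label the $\mu$ with core $\kappa$ by their quotients $\rho=(\alpha_+,\beta_+,\alpha_-,\beta_-)$, which we view as diagrams with four components. Adding a $2d$-hook to $\mu_c$ amounts to adding a $d$-hook to $\alpha_c$ or to $\beta_c$. Once the signs of the extensions are chosen, the assignment
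\[
\tc_\mu\longmapsto\sfs_\rho=\sfs_{\alpha_+}(\sfx_+)\,\sfs_{\beta_+}(\sfy_+)\,\sfs_{\alpha_-}(\sfx_-)\,\sfs_{\beta_-}(\sfy_-)
\]
identifies their span isometrically with the symmetric functions in four alphabets. It sends $\tc_\kappa$ to $1$.

\begin{Lem}\label{rigid}
The signs of the extensions can be chosen so that $A_1^c$ is multiplication by $\sfp_1(\sfx_c)+\sfp_1(\sfy_c)$ for both $c$. Each of $A_d^c$ and $B_d^c$ is then multiplication by $\gamma\sfp_d(\sfx_c)+\gamma'\sfp_d(\sfy_c)$, for some signs $\gamma,\gamma'$ depending on the operator.
\end{Lem}
\begin{proof}
The operator $A=A_1^++A_1^-$ adds a box in all possible ways, with signs. Suppose that these signs have been made positive in all degrees below $|\nu|$. Let $\rho\ne\hat\rho$ be obtained from $\nu$ by removing a box. Since $[A^*,A]$ is scalar,
\[
\langle A\sfs_\rho,A\sfs_{\hat\rho}\rangle=\langle A^*\sfs_\rho,A^*\sfs_{\hat\rho}\rangle=1.
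\]
Thus $\sfs_\nu$ has the same sign in $A\sfs_\rho$ and in $A\sfs_{\hat\rho}$. We choose the extension labelled $\nu$ so that this sign is positive. This proves the first assertion.

Let $a=B_1^c$. Since $[A^*,a]$ is scalar, the matrix entries of $a$ satisfy $a_{\nu,\rho}=a_{\hat\rho,\rho\cap\hat\rho}$. So an entry depends only on the box that is added. The relation $[A,a]=0$, applied to the addition of a domino, shows that adjacent boxes have the same entry. The entry is therefore constant on each component, as required.

Now let $a$ be $A_d^c$ or $B_d^c$ with $d\ge2$. Let $\gamma,\gamma'$ be the coefficients of $\sfs_{(d)}(\sfx_c)$ and $\sfs_{(d)}(\sfy_c)$ in $a1$. The operator $a_0=a-\gamma\sfp_d(\sfx_c)-\gamma'\sfp_d(\sfy_c)$ commutes with $A^*$. Suppose that $a_0\neq0$, and take $\rho$ of minimal size with $f=a_0\sfs_\rho\ne0$. Then $A^*f=0$, and $\nu/\rho$ is a $d$-hook for every $\nu$ in the support of $f$.

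Let $\nu$ be in the support and let $b$ be a removable box of $\nu$. Since $A^*f=0$, the diagram $\nu-b$ lies in another member $\hat\nu$ of the support. In particular $b\notin\rho$. A hook added to $\rho$ in a given component is determined by its contents, and these form an interval. So $b$ is an end of $\nu/\rho$, and the interval of $\hat\nu/\rho$ is that of $\nu/\rho$ shifted one step away from $b$.

Choose $\nu$ with the highest interval. Its only removable box is then the end of $\nu/\rho$ of highest content. Hence $\nu$ is a rectangle $(l^k)$ in a single component, the hook lies in its last row, and $\hat\nu=(l^{k-1},l-1,1)$. If $k>1$, then $\hat\nu$ has the removable box $(k-1,l)$, which lies in $\rho$. This was excluded above. If $k=1$, the connectedness of $\hat\nu/\rho$ forces $\rho=\varnothing$ and $\nu=(d)$. This contradicts the choice of $\gamma$ and $\gamma'$.
\end{proof}

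We keep these choices of extensions. Name the alphabets $\sfx_+,\sfy_+$ as $\sfx,\sfy$, in the order for which lengthening the first row of $\kappa_+$ by $2d$ gives $\sfs_{(d)}(\sfx)$. On the abacus one sees that lengthening the first column by $2d$ gives $\sfs_{(1^d)}(\sfy)$. The first row corresponds to the number $m_++r-1$, so
\begin{equation}\label{runner}
\sfx=\sfx_+\iff m_++m\text{ is even}.
\end{equation}

\begin{Prop}\label{positive}
$A_d^c$ is multiplication by $\sfp_d(\sfx_c)+\sfp_d(\sfy_c)$.
\end{Prop}
\begin{proof}
By symmetry take $c=+$. Let $d\ge2$, assume the result for smaller $d$, and write $A_d^+=\gamma\sfp_d(\sfx)+\gamma'\sfp_d(\sfy)$. Let $\tilde M\subset\tilde G_{2d}$ be the Levi coset with $M^F=\GL_d(q)^2$. By (R3),
\[
a(\tilde M,1)\tc_\kappa=\sfh_d(\sfx,\sfy)+\frac{\gamma-1}d\,\sfp_d(\sfx)+\frac{\gamma'-1}d\,\sfp_d(\sfy).
\]
In $\sfh_d^2\,\sfs_{\kappa_+}$, the diagram with lengthened first row has coefficient $1$, and the diagram with lengthened first column has coefficient $0$. By Lemma~\ref{parity}, both $(\gamma-1)/d$ and $(\gamma'-1)/d$ are even integers. Hence $\gamma=\gamma'=1$.
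\end{proof}

\section{Whittaker Spaces}

\subsection{A Trace Formula}\label{whit}
The groups and spaces introduced in this section and the next consist of $\Fq$-points.

Let $\lambda$ be a partition of $n$. Write $V$ as a direct sum of blocks of dimensions $\lambda_i$. Give a block of dimension $k$ a basis of vectors $v_j$ of weights $j=1-k,3-k,\dots,k-1$. This grades $V=\bigoplus V_j$ and $\g=\bigoplus\g_j$. Put $U_i=1+\bigoplus_{j\ge i}\g_j$ for $i\geq1$. Define, block by block,
\[
X_0v_j=v_{j+2},\qquad Y_0v_j=v_{j-2},\qquad s_0(v_j,v_{-j})=(-1)^{\lfloor j/2\rfloor},
\]
all other pairings being zero. Then $s_0\in\tilde G^F$ preserves each $\g_j$ and fixes $X_0$ and $Y_0$. Its square acts on $V_j$ by $(-1)^j$.

For $Y\in\g_{-2}$, the formula $\psi_Y(u)=\psi(\tr Y(u-1))$ defines a character of $U_2$. Let $\pi$ afford $\tc_\mu$, and let $\pi_Y$ be its $\psi_Y$-eigenspace. If $x\in\bar G^F$ preserves each $\g_j$ and fixes $Y$, its trace on $\pi_Y$ is
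\begin{equation}\label{ell}
\ell(x,Y)=|U_2|^{-1}\sum_{u\in U_2}\tc_\mu(xu)\,\psi_Y(u)^{-1}.
\end{equation}

\begin{Lem}\label{coprime}
Let a semi-simple element $x\in\bar G^F$ normalise a $p$-subgroup $U$ and fix a linear character $\xi$ of $U$. For any class function $f$, the mean of $f(xu)\xi(u)$ over $U$ equals its mean over the centraliser $U^x$.
\end{Lem}
\begin{proof}
This function on $xU$ is invariant under conjugation by $U$. By the Schur-Zassenhaus theorem, the semi-simple part of every element of $xU$ is $U$-conjugate to $x$. The elements with semi-simple part $x$ form $xU^x$.
\end{proof}

We use two known results.
\begin{itemize}
\item[(K)] (\cite[\S3.2]{Ka}; see also \cite[\S4.2]{CS}.) The space $\pi_{Y_0}$ is zero unless $\lambda\le\mu_+'+\mu_-'$ in the dominance order. If $\lambda=\mu'_++\mu'_-$, its dimension is $q^{\dim\g_1/2}$. In other words, $\chi_\mu$ then occurs once in the generalised Gelfand-Graev character of type $\lambda$.
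\item[(W)] (\cite{Ge}, \cite{Th}.) Let $\mathfrak a\oplus\mathfrak b$ be a symplectic space over $\Fq$, written as a sum of two Lagrangians. Its Heisenberg representation extends to the symplectic group, with character $\omega$ satisfying
\[
\omega(g)=\begin{cases}\eta(\det(g|\mathfrak a))\,|\mathfrak a^g|&\text{if $g$ preserves $\mathfrak a$ and $\mathfrak b$},\\
\eta\big((-1)^{\dim\mathfrak a}\det(1-g)\big)&\text{if $1-g$ is invertible}.\end{cases}
\]
\end{itemize}
We apply (W) to $\g_1$ with the form $\tr Y_0[\cdot,\cdot]$. Let $\mathfrak a$ consist of the maps from even weights to odd weights, and $\mathfrak b$ of the maps from odd weights to even weights. The stabiliser in $\bar G^F$ of $Y_0$ and of the $\g_j$ is $\bar Z=Z\sqcup Zs_0$, where $Z$ is the product of the general linear groups of the multiplicity spaces of the blocks. The group $Z$ preserves $\mathfrak a$ and $\mathfrak b$, while $s_0$ exchanges them.

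\begin{Prop}\label{trace}
Let $\lambda=\mu'_++\mu'_-$. There is a linear character $\vartheta$ of $\bar Z$ with the following properties.
\begin{itemize}
\item[(i)] If $x\in Zs_0$ and $x^2-1$ is invertible on $\mathfrak a$, then $\ell(x,Y_0)=\vartheta(x)\,\eta(\det(x^2-1\,|\,\mathfrak a))$.
\item[(ii)] If $z$ acts as a scalar $\zeta$ on the $i$-th block and trivially on the others, then $\vartheta(z)=\eta(\zeta)^{f_i}$, where
\[
f_i=(\mu'_-)_i+\sum_{j:\ \lambda_j\not\equiv\lambda_i\ (2)}\min(\lambda_i,\lambda_j).
\]
\end{itemize}
\end{Prop}
\begin{proof}
The group $U_1$ acts on $\pi_{Y_0}$ through the Heisenberg group of $\g_1$. The identification is made by $\xi\mapsto1+\xi+\xi^2/2$ and is $\bar Z$-equivariant. By (K), this action is irreducible. By Schur's lemma, $\ell(x,Y_0)=\vartheta(x)\omega(x)$ on $\bar Z$, for some linear character $\vartheta$. If $x$ exchanges $\mathfrak a$ and $\mathfrak b$, then $\det(1-x|\g_1)=\det(1-x^2|\mathfrak a)$. This gives (i).

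For (ii), let $\zeta\neq1$, and let $N$ be the unipotent radical of a parabolic subgroup with Levi factor $C_G(z)$. The groups $U_2$ and $U_2^zN$ have the same $z$-fixed points. By Lemma~\ref{coprime}, $\ell(z,Y_0)$ is therefore also the trace of $z$ on the $\psi_{Y_0}$-eigenspace of $U_2^z$ in $\pi^N$.

Let $\chi_\xi\boxtimes\chi_\nu$ be a constituent of $\pi^N$ that contributes to this eigenspace, with $\chi_\xi$ on the $i$-th block. By (K), $\xi_+$ and $\xi_-$ are columns. Pieri's rule then gives
\[
(\mu'_c)_{j+1}\le(\nu'_c)_j\le(\mu'_c)_j\qquad\text{for all $j$ and $c$}.
\]
By (K) again, $\nu'_++\nu'_-$ dominates the partition obtained from $\lambda$ by deleting $\lambda_i$. This forces equality on the right for $j<i$. Comparing sizes then forces equality on the left for $j\ge i$. Hence $|\xi_-|=(\mu'_-)_i$, and $z$ acts on the whole eigenspace by $\eta(\zeta)^{(\mu'_-)_i}$.

On the other hand, $\omega(z)$ is a positive multiple of $\eta(\det(z|\mathfrak a))$. The maps of degree $1$ from one block to another, of dimensions $k\not\equiv k'\pmod 2$, form a space of dimension $\min(k,k')$. This gives (ii).
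\end{proof}

\subsection{The Sign of a Negative Cycle}

\begin{Prop}\label{negative}
$B_d^c$ is multiplication by $\sfp_d(\sfx_c)-\sfp_d(\sfy_c)$.
\end{Prop}
\begin{proof}
By symmetry take $c=+$. Since $[(A_d^+)^*,B_d^+]=0$, we have $B_d^+=\gamma_-(\sfp_d(\sfx)-\sfp_d(\sfy))$ for some sign $\gamma_-$. Put $\gamma_+=1$. By \eqref{runner}, we must show that $\gamma_-=(-1)^{m_++m}$.

Suppose first that $d\ge2$. Fix $k$ with $2k>m_-$. Let $\mu$ and $\mu^\sharp$ be obtained from $\kappa$ by lengthening the first row of $\kappa_+$ by $2k$ and by $2k+2d$. Their partitions in Proposition~\ref{trace} are $\lambda$ and $\lambda\cup(1^{2d})$. So $V^\sharp=V'\oplus V$, where $V'$ has dimension $2d$ and weight $0$. Let $e=\dim V_1$ be the number of even parts of $\lambda$. As $\lambda$ has $m_++2k$ parts and size $m+2k$, we have $e\equiv m_++m\pmod 2$.

For each sign $\epsilon$, choose a form $t=b\tau\in(\tilde T_d^\epsilon)^F$ on $V'$ such that $t^2$ has an eigenvalue of order $q^d-\epsilon$. Since $d\ge2$, the eigenvalues of $t^2$ are distinct and differ from $\pm1$. The element $x=t\oplus s_0$ is thus semi-simple, and its centraliser lies in $T_d^\epsilon\times\GL(V)$. We compute $\ell^\sharp(x,Y_0)$ in two ways.

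By (R2), the restriction ${}^*R\,\tc_{\mu^\sharp}$ to $\tilde T_d^\epsilon\times\tilde G$ involves only the characters $1$ and $\eta$ of the first factor. Since $\tc_{\mu^\sharp}$ corresponds to $\sfs_{(k+d)}(\sfx)$, this restriction is $\gamma_\epsilon\,1\boxtimes\tc_\mu$. By Lemma~\ref{coprime} and (R4),
\[
\ell^\sharp(x,Y_0)=\gamma_\epsilon\,\ell(s_0,Y_0).
\]

Now use Proposition~\ref{trace}. We have $x=b\,(\tau\oplus s_0)$, and $\vartheta^\sharp(b)=\eta(\det b)^e$ by (ii). Moreover $\mathfrak a^\sharp=\mathfrak a\oplus\Hom(V',V_1)$. The element $x^2$ acts by $-1$ on the first summand, and by $\xi\mapsto-\xi t^{-2}$ on the second, where $t^{-2}=b^tb^{-1}$. Up to a nonzero constant independent of $t$ and $\epsilon$, part (i) shows that $\ell^\sharp(x,Y_0)$ equals
\[
\eta\big(\det b\cdot\det(1+b^tb^{-1})\big)^e=\eta\big(\det(b+b^t)\big)^e.
\]
Modulo squares, $\det(b+b^t)$ is the determinant of the symmetrised form $t(v,w)+t(w,v)$. For this form, the lines of $\tilde T_d^\epsilon$ make up hyperbolic pairs, which $F$ permutes by a cycle of sign $\epsilon$. So the form is split for $\epsilon=+$ and non split for $\epsilon=-$. Hence $\gamma_-=(-1)^e\gamma_+$, as required.

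Finally, write $B_1^+=\gamma(\sfp_1(\sfx_+)-\sfp_1(\sfy_+))$. Let $\tilde M\subset\tilde G_6$ be the Levi coset with $M^F=\GL_3(q^2)$. By (R3),
\[
a(\tilde M,1)=\tfrac16(B_1^+)^3+\tfrac12B_1^+A_2^++\tfrac13B_3^+ .
\]
The coefficient of $\sfs_{(3)}(\sfx_+)$ in $a(\tilde M,1)\tc_\kappa$ is therefore $(2\gamma+1)/3$. It is an integer by Lemma~\ref{parity}, so $\gamma=1$.
\end{proof}

\section{Cuspidal Functions}

We now take $\mu=\kappa$ and $\lambda=\kappa_++\kappa_-$ in \S\ref{whit}. The parts of $\lambda$ are distinct, so $Z$ consists of the tuples $z=(z_k)$ of nonzero scalars indexed by the parts.

Let $\mathcal S$ be the set of $s\in\tilde G^F$ such that $s(V_i,V_j)=0$ for $i+j\ne0$ and $s^2=(-1)^j$ on $V_j$. For $s\in\mathcal S$ and $X\in\g_2^s$, the form $s(v,X^jw)$ on $V_{-j}$ is symmetric. Put
\[
\Phi(s,X)=\prod_{j\ge1}\eta\big(\det s(\cdot,X^j\cdot)|_{V_{-j}}\big),\qquad D(s)=\eta(\det s|_{V_0}).
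\]
Define $\Phi(s,Y)$ for $Y\in\g_{-2}^s$ in the same way, using the spaces $V_j$. Call $X$ or $Y$ \emph{generic} if $\Phi$ does not vanish at it.

\subsection{A Gauss Sum}

\begin{Lem}\label{fourier}
We have $\dim\g_{\pm2}^s=\delta$. There is a constant $\Gamma$ with $|\Gamma|=q^{\delta/2}$ such that, for all $s\in\mathcal S$ and $Y\in\g^s_{-2}$,
\[
\sum_{X\in\g_2^s}\Phi(s,X)\,\psi(\tr XY)=\Gamma\,D(s)^{h_2+1}\,\Phi(s,Y).
\]
\end{Lem}
\begin{proof}
For a symmetric form $Q$, put $\Delta_Q(v_1,\dots,v_k)=\prod_{l=1}^k\eta\big(\det(Q(v_i,v_j))_{i,j\le l}\big)$. Let $\mathsf g=\sum_y\eta(y)\psi(y)$. We first prove two identities.

\emph{(a) If $Q$ is non degenerate on a space $E$ of dimension $k+1$, then}
\[
\sum_{v\in E^k}\Delta_Q(v_1,\dots,v_k)\,\psi\Big(\sum_iQ(v_i,w_i)\Big)=q^{k(k+1)/2}\,\eta(\det Q)^k\,\Delta_Q(w_k,\dots,w_1).
\]
For $k=1$, insert $\eta(a)=\mathsf g^{-1}\sum_y\eta(y)\psi(ay)$ and complete the square. In general we may assume that $v_1,\dots,v_{k-1}$ have nonzero Gram determinant. Split $v_k$ along their span and its orthogonal plane, and apply the case $k=1$ to the plane. The sum over $v_k$ vanishes unless $v_1,\dots,v_{k-1}\in w_k^\perp$. In that case it replaces the last factor of $\Delta_Q$ by $q^k\eta(\det Q)\eta(a)$, where $a=Q(w_k,w_k)$.

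If $a=0$, both sides vanish. Otherwise apply induction in $w_k^\perp$, with the projections of $w_1,\dots,w_{k-1}$. This space has determinant $\det Q/a$. Each Gram determinant of the projections is $1/a$ times that of the original vectors with $w_k$ adjoined. The total power of $\eta(a)$ is $1+2(k-1)$, which proves (a).

\emph{(b) As $Q$ runs over the symmetric forms on a space with basis $v_1,\dots,v_h$, and for $R$ a symmetric form on the dual space,}
\[
\sum_Q\Delta_Q(v_1,\dots,v_h)\,\psi(\tr QR)=\mathsf g^{h(h+1)/2}\,\Delta_R(v_h^*,\dots,v_1^*).
\]
Let $Q'$ and $R'$ be the upper left blocks of size $h-1$, and let $(y,a)^t$ be the last column of $R$. Sum over $Q_{hh}$; the result is zero if $a=0$. Otherwise sum next over the rest of the last column of $Q$. This leaves
\[
\mathsf g^h\,\eta(a)^h\sum_{Q'}\Delta_{Q'}(v_1,\dots,v_{h-1})\,\psi\big(\tr Q'(R'-y^ty/a)\big).
\]
The trailing principal minors of $R'-y^ty/a$ are those of $R$ of one size larger, divided by $a$. So (b) follows by induction.

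\emph{(c) Conclusion.} The sum in the lemma is the product of a sum for the even weights and a sum for the odd weights. In either case the spaces of non positive weight form a chain $E_1,\dots,E_h$ with $\dim E_i=i$. The elements $X$ and $Y$ give arbitrary maps $X_i:E_i\to E_{i+1}$ and $Y_i:E_{i+1}\to E_i$, which contribute $2\sum_i\tr X_iY_i$ to $\tr XY$.
\begin{itemize}
\item[-] For even weights, $h=|h_2|$ and $E_h=V_0$. There are no further coordinates. Put $Q=s|_{V_0}$ and $R=Q^{-1}$.
\item[-] For odd weights, $h=h_1$ and $E_h=V_{-1}$. The remaining coordinates of $X$ and $Y$ are arbitrary symmetric forms $Q$ on $E_h$ and $R$ on $E_h^*$, which contribute $\tr QR$.
\end{itemize}
Counting coordinates gives the dimension $\delta$. Let $Q_i$ and $R_i$ be the pull-backs of $Q$ to $E_i$ and of $R$ to $E_i^*$. Up to signs depending only on $\lambda$, the contributions to $\Phi(s,X)$ and $\Phi(s,Y)$ are $\prod_i\eta(\det Q_i)$ and $\prod_i\eta(\det R_i)$. Here $i<h$ in the even case and $i\le h$ in the odd case.

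We claim that, for any fixed non degenerate form $Q_k$ on $E_k$,
\begin{equation}\label{chain}
\sum_{X_1,\dots,X_{k-1}}\ \prod_{i<k}\eta(\det Q_i)\,\psi(2\tr X_iY_i)=q^{(k^3-k)/6}\,\eta(\det Q_k)^{k-1}\prod_{i<k}\eta\big(\det Q_k^{-1}|_{E_i^*}\big).
\end{equation}
This is trivial for $k=1$. Assume it for $k$. If some $Y_i$ with $i<k$ is not surjective, both sides of the claim for $k+1$ vanish. Otherwise choose a basis $v_1,\dots,v_k$ of $E_k$ such that $v_1,\dots,v_{k-i}$ span $\ker(E_k\to E_i)$ for each $i$. By Jacobi's identity for complementary minors, the right side of \eqref{chain} is $q^{(k^3-k)/6}\Delta_{Q_k}(v_1,\dots,v_{k-1})$. Multiplying by $\eta(\det Q_k)$ turns the last factor into $\Delta_{Q_{k+1}}(X_kv_1,\dots,X_kv_k)$. Summing over $X_k$ by (a) gives the claim for $k+1$.

The case $k=h$ is the even factor of the lemma. For the odd factor, multiply the case $k=h$ by $\eta(\det Q)$, rewrite it in the same way as a multiple of $\Delta_Q(v_1,\dots,v_h)$, and sum over $Q$ by (b).
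\end{proof}

\subsection{The Extension Attached to a Pair of Cores}

\begin{Prop}\label{cusp}
$\tc_\kappa=\pm\phi_\kappa$.
\end{Prop}
\begin{proof}
We show that $|\langle\tc_\kappa,\phi_\kappa\rangle|=1$.

\emph{Orbits.} Let $H=\prod_j\GL(V_j)$. By choosing a graded Jordan basis, one sees that every pair $(s,X)$ with $s\in\mathcal S$ and $X$ generic is $H$-conjugate to some $(zs_0,X_0)$. The element $z\in Z$ is unique modulo squares, and the stabiliser of the pair is $\{z'\in Z\mid z'^2=1\}$. So all these orbits have the same size. The same holds for pairs $(s,Y)$, with $Y_0$ in place of $X_0$.

For $u\in U_2^s$, let $X_u\in\g_2^s$ be its component of degree $2$. If $X_u$ is generic, then $su\in C$. The signs $e_k$ of $su$ are read off from the discriminants of the forms $s(\cdot,X_u^j\cdot)$, $j\geq0$. If $(s,X_u)$ is conjugate to $(zs_0,X_0)$, then $e_k$ is $\eta(z_k)$ times a fixed sign. The fibres of $u\mapsto X_u$ have size $|U_3^s|$, which does not depend on $s$. Hence, as $(s,u)$ varies with $X_u$ generic, the product $su$ falls equally often into each class of $C^F$.

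\emph{Dependence on $z$.} Replacing $s_0$ by $zs_0$ multiplies $\Phi(s_0,X_0)$ and $\Phi(s_0,Y_0)$ by $\prod_k\eta(z_k)^{\lfloor k/2\rfloor}$. It multiplies $D(s_0)$ by $\prod_{k\text{ odd}}\eta(z_k)$.

Next we evaluate the exponents in Proposition~\ref{trace}(ii). Suppose that $h_2\ge0$. Modulo $2$, the exponents are
\begin{align*}
\max(0,i-h_2)+\min(i,h_2)&=i&&\text{for the part }2i,\\
\max(0,j-1-h_1)+\max(0,h_1-j+1)&\equiv j-1+h_1&&\text{for the part }2j-1.
\end{align*}
In each line the first term is the share of $\kappa_-$ in that part. Changing the sign of $h_2$ exchanges the two cores, which changes the exponent of the part $k$ by $k$ modulo $2$. Also $(zs_0)^2=s_0^2$ acts on $\mathfrak a$ by $-1$, so $\ell(zs_0,Y_0)=\vartheta(z)\ell(s_0,Y_0)$ and $|\ell(s_0,Y_0)|=1$.

Put $a=h_1+\varsigma$. Comparing exponents, we find constants $\varepsilon_1,\varepsilon_2$ of modulus $1$ such that, for generic $Y$ and generic $X_u$,
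\[
\ell(s,Y)=\varepsilon_1\Phi(s,Y)D(s)^a,\qquad\phi_\kappa(su)=\varepsilon_2\,q^{\delta/2}\,\Phi(s,X_u)D(s)^{a+h_2+1}.
\]

\emph{The scalar product.} Fix $s\in\mathcal S$. Invert the Fourier transform in Lemma~\ref{fourier}, and use \eqref{ell} and Lemma~\ref{coprime}. This gives
\begin{align*}
\sum_{u\in U_2^s}\tc_\kappa(su)\,\Phi(s,X_u)D(s)^{a+h_2+1}
&=\Gamma\,q^{-\delta}\,|U_2^s|\sum_{Y\in\g_{-2}^s}\Phi(s,Y)D(s)^a\,\ell(s,Y)\\
&=\varepsilon_1\Gamma\,|U_3^s|\cdot\#\{Y\text{ generic}\}.
\end{align*}
Plancherel's formula applied to Lemma~\ref{fourier} shows that there are as many generic $Y$ as generic $X$. So the mean of $\tc_\kappa\phi_\kappa$ over the elements $su$ with $X_u$ generic is $\varepsilon_1\varepsilon_2\Gamma q^{\delta/2}$.

This number has modulus $q^\delta$ and does not depend on $s$. It is therefore also the mean of $\tc_\kappa\phi_\kappa$ over the $2^{h_1+|h_2|}$ classes of $C^F$. Each centraliser has order $2^{h_1+|h_2|}q^\delta$, so $|\langle\tc_\kappa,\phi_\kappa\rangle|=1$. Both functions have norm $1$, hence they are proportional.

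It remains to see that the factor is real. Put $x_0=s_0(1+X_0/2)(1-X_0/2)^{-1}\in C^F$. The map $v_j\mapsto(-1)^{\lfloor j/2\rfloor}v_j$ conjugates $(s_0,X_0)$ to $(s_0^{-1},-X_0)$, and hence $x_0$ to $x_0^{-1}$. So $\tc_\kappa(x_0)$ is real.
\end{proof}

\section{The Formula}

\subsection{Proof of the Main Theorem}
Substitute Propositions~\ref{positive}, \ref{negative} and~\ref{cusp} into \eqref{frob}. This gives the quadratic-unipotent case:
\begin{equation}\label{quad}
\tc_\mu=\frac{\pm1}{|\W_+\times\W_-|}\sum_{w_+,w_-}\varphi_+(w_+)\varphi_-(w_-)\,a(\tilde T_{w_+},1)\,a(\tilde T_{w_-},\eta)\,\phi_\kappa.
\end{equation}

For general $\chi$, put $\Sym=\prod_i\Sym_{n_i}$. Choose the reference torus of $\tilde L_1$ so that $F$ just permutes the factors of each $\Sym_{n_i}^{d_i}$ cyclically. Another choice only relabels the tori and the extension $\tilde\varphi$. Multiplying these factors defines a map $W_1\to\Sym$ with fibres of equal size, which matches $F$-classes with conjugacy classes.

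Write $\varphi$ also for the character of $\Sym$ given by the same partitions. Let $\tilde\varphi$ be the extension in which $F$ permutes the tensor factors. Then $\tilde\varphi(wF)$ is the value of $\varphi$ at the image of $w$. By \eqref{quad} and transitivity, it remains to prove that
\[
f:=|\Sym|^{-1}\sum_{w\in\Sym}\varphi(w)f_w\quad\text{equals}\quad\pm\tc,\qquad\text{where }f_w=a(\tilde T_w,\tilde\theta_1)\tc_\mu .
\]

\emph{The norm of $f$ is $1$.} The operator $a(\tilde T_w,\tilde\theta_1)$ is a product of elementary operators $a_{i,k}$, one for each $k$-cycle of $w$ in $\Sym_{n_i}$. Since $\theta_1$ is regular, different pairs $(i,k)$ give non conjugate characters. For the same reason, the stabiliser of the character attached to $(i,k)$ is the centraliser of a $k$-cycle in $\Sym_k$. This stabiliser is realised in $L_1^F$, so it also fixes $\tilde\theta_1$.

Lemma~\ref{heis} now gives $[a_{i,k}^*,a_{j,l}]=k$ if $(i,k)=(j,l)$, and $0$ otherwise. By (R2), $a_{i,k}^*\tc_\mu=0$. So the $f_w$ for different classes are orthogonal, and $\|f_w\|^2=|C_\Sym(w)|$. Hence $\|f\|=1$.

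\emph{The coefficient of $\tc$ in $f$ is odd.} Write $\varphi=\sum_\nu c_\nu\Ind_{\Sym_\nu}^\Sym1$, with integers $c_\nu$ and Young subgroups $\Sym_\nu$. Let $\tilde M_\nu\subset\tilde L_1$ be the Levi coset obtained by replacing each $\GL_{n_i}$ with the corresponding block diagonal subgroup. By (R1) and (R3),
\[
f=\sum_\nu c_\nu\,a(\tilde M_\nu,\tilde\theta_1)\tc_\mu.
\]
We have $\langle\varphi,\Ind_{\Sym_\nu}^\Sym1\rangle=\prod_iK_i$, where the $K_i$ are Kostka numbers. The multiplicity of $\chi$ in $R^G_{M_\nu\times G_{n_0}}(\theta_1\boxtimes\chi_\mu)$ is $\pm\prod_{i\in\Lambda_1}K_i^2\prod_{i\in\Lambda_2}K_i$, which has the same parity. By Lemma~\ref{parity}, $\langle f,\tc\rangle$ is an integer congruent to $\langle\varphi,\varphi\rangle=1$ modulo $2$. As $\|f\|=1$, we conclude that $f=\pm\tc$.\qed

\subsection{Comparison of Conventions}\label{compare}
In \cite[\S9.4]{Sh}, the Levi cosets contain a fixed form $\sigma$, which is alternating for even $n$ and symmetric for odd $n$. The linear characters are normalised to take the value $1$ at the components of $\sigma$. The last factor is identified with $\tilde G_m$ so that the component of $\sigma$ becomes the standard form. For $\tilde\theta_1$ this affects only a global sign, so it suffices to compare \eqref{quad}. Let $\sgn(w)$ be the product of the signs of the cycles of $w$.

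If $n$ is even, the components of $\sigma$ are alternating. They have square determinant, and all alternating forms of a given rank are equivalent. The inducing functions are then ours. The $2$-quotients are computed in \cite{Sh} with odd $r$, as they are here.

If $n$ is odd, a symmetric form in $\tilde T_{w_c}^F$ has $\eta$-value $\sgn(w_c)$ times a constant. Normalising $\eta$ therefore multiplies our inducing function by $\sgn(w_-)$, up to a global sign. The discriminant of the last component of $\sigma$ varies as $\sgn(w_+)\sgn(w_-)$. When this is $-1$, the identification with $\tilde G_m$ rescales forms by a non-square. That multiplies $\phi_\kappa=\pm\tc_\kappa$ by the value $(-1)^{|\kappa_-|}$ of its central character.

For odd $n$ the total factor is thus $\sgn(w_-)$ if $|\kappa_-|$ is even, and $\sgn(w_+)$ if $|\kappa_-|$ is odd. Multiplying $\varphi_c$ by $\sgn$ exchanges $\alpha_c$ and $\beta_c$, that is, it changes the parity of the integer $r=r_c$ used for $\mu_c$. So one must take $r_+$ even and $r_-$ odd in the first case, and the reverse in the second. This is the rule of \cite[\S9.4]{Sh}. The table given there lists the $(h_1,h_2)$ for which $\phi_\kappa$ is invariant under scalars, that is, for which $|\kappa_-|$ is even.

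Finally, let $n$ be even and consider the semi-direct product in which the symplectic automorphism $\sigma$ has square $1$. In $\bar G$ we have $\sigma^2=-1$. The induction maps depend only on the automorphism $\sigma$, so they are the same for the two groups. Let $\pi$ extend $\chi$ to $\bar G^F$, and let $\gamma_\chi^2=\chi(-1)/\chi(1)$. Then $\gamma_\chi\pi(\sigma)$ is an involution, and it defines an extension to the other group. The formula for that group is therefore ours multiplied by $\gamma_\chi$, as stated in \cite[\S11]{Sh}.

\section{Examples}

Let $n=2$. The trivial and Steinberg characters have empty core and $2$-quotients $((1),\varnothing)$ and $(\varnothing,(1))$. Their extensions are $\frac12(A_1^++B_1^+)1$ and $\frac12(A_1^+-B_1^+)1$. The pair $((1),(1))$ is a core, with $(h_1,h_2)=(1,0)$ and $\delta=1$. Its extension takes the values $\sqrt q$ and $-\sqrt q$ on two classes and vanishes elsewhere. This agrees with the table in \cite[\S12]{Sh}.

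Let $n=3$ and $\mu=((2),(1))$. Then $\kappa=(\varnothing,(1))$, $r$ is even, and $(\alpha_+,\beta_+)=(\varnothing,(1))$. So $\tc_\mu=\pm\frac12(A_1^+-B_1^+)\phi_\kappa$. Since $|\kappa_-|$ is odd, the normalisation of \cite{Sh} turns this difference into a sum, in agreement with the example in \cite[\S9.4]{Sh}.

\end{document}
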